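# The Bramson shift as a mean displacement: a short proof of the Mytnik–Roquejoffre–Ryzhik theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mytnik, Roquejoffre and Ryzhik found the fine asymptotics of the Bramson shift for the Fisher–KPP equation with small data. They deduced that the extremal process of branching Brownian motion has 1-stable fluctuations. We give a short proof of both theorems, with all constants and an explicit error exponent. The shift is determined exactly by the mean of a probability density built from the solution. Because this density has mass one, a single leading-order upper bound suffices to compute its mean. That bound follows from two applications of the maximum principle on a fixed half-line.

## 1. Introduction

### The theorems

Call a measurable function $g:\mathbb R\to[0,1]$ *admissible* if it vanishes on a right half-line and is not a.e. zero. Let $u$ solve
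$$u_t=u_{xx}+u-u^2,\qquad u(0,\cdot)=g .$$
Let $U$ be the strictly decreasing critical travelling wave, normalized by
$$U''+2U'+U-U^2=0,\qquad U(-\infty)=1,\qquad e^xU(x)=x+k_0+o(1)\quad(x\to+\infty).\tag{1}$$
Put $m(t)=2t-\frac32\log t$. The *Bramson shift* $\hat s[g]$ is defined by the classical convergence ([Bra]; see also [NRR])
$$u(t,m(t)+y)\to U(y+\hat s[g])\qquad\text{as }t\to\infty,\text{ locally uniformly in }y.\tag{2}$$
With $\gamma_E$ denoting Euler's constant, set
$$\mu(dx)=\frac{e^x\,dx}{\sqrt{4\pi}},\qquad \nu(dx)=\frac{xe^x\,dx}{\sqrt{4\pi}},\qquad m_1=\frac32\gamma_E+k_0+\frac12 .$$

**Theorem 1.** *Let $\phi\ge0$ be bounded, measurable, not a.e. zero, and zero on a right half-line. Put $\bar c=\mu(\phi)$, $\bar c_1=\nu(\phi)$ and $\Lambda=\log\varepsilon^{-1}$. For every $\gamma\in(0,2/3)$, as $\varepsilon\downarrow0$,*
$$e^{-\hat s[\varepsilon\phi]}=\varepsilon\bar c\Big(\Lambda+2\log\Lambda+m_1-\log\bar c+\frac{\bar c_1}{\bar c}+O(\Lambda^{-\gamma})\Big).\tag{3}$$
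*Equivalently,*
$$\hat s[\varepsilon\phi]=\Lambda-\log\Lambda-\log\bar c-\frac{2\log\Lambda}{\Lambda}-\Big(m_1-\log\bar c+\frac{\bar c_1}{\bar c}\Big)\frac1\Lambda+O(\Lambda^{-1-\gamma}).$$

Now let $x_k(t)$ be the particle positions of a binary branching Brownian motion started at $0$, with branching rate $1$ and variance $2t$. Put $y_k(t)=2t-x_k(t)$. By [LS], almost surely,
$$\min_k y_k(t)\to\infty,\qquad Z_t:=\sum_k y_k(t)e^{-y_k(t)}\to Z\in(0,\infty).\tag{4}$$
By [ABBS, ABK13], the measures $\mathcal X_t=\sum_k\delta_{m(t)-x_k(t)}$ converge in law for the vague topology, jointly with $Z_t$:
$$(\mathcal X_t,Z_t)\Rightarrow(\mathcal X,Z).\tag{5}$$
Let $\mathcal X^*$ be the extremal process $\mathcal X$ translated by $\log Z$.

Let $\mathcal C_{bc}$ be the space of bounded continuous functions that vanish on a right half-line, and $\mathcal C_{bc}^+$ its non-negative elements. Let $\mathcal M_v$ be the space of signed Radon measures of finite variation on $(-\infty,0]$, with the weak topology generated by $\mathcal C_{bc}$. Define
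$$\begin{aligned}
V_n(\phi)&=e^{-n}\mathcal X(\phi(\cdot-n))-(n+2\log n)Z\mu(\phi),\\
V_n^*(\phi)&=e^{-n}\mathcal X^*(\phi(\cdot-n))-(n+2\log n)\mu(\phi).
\end{aligned}$$
Let $(R_z)_{z\ge0}$ be the spectrally positive 1-stable process with $\mathbb E e^{-\lambda R_z}=e^{z\lambda\log\lambda}$, independent of $Z$. Put
$$\mathbb L_z=R_z\,\mu+z(m_1\mu+\nu).$$

**Theorem 2.** *As $n\to\infty$:*

*(i) conditionally on $Z$, $V_n\Rightarrow\mathbb L_Z$ in $\mathcal M_v$;*

*(ii) $V_n^*\Rightarrow\mathbb L_1$ in $\mathcal M_v$.*

### Previous work

Both theorems are due to Mytnik, Roquejoffre and Ryzhik [MRR]. They are Theorems 1.4 and 1.5 of the September 2020 arXiv version, where Theorem 1 is proved for some unspecified $\gamma>0$. There $m_1$ is written with an integral $g_\infty$ in place of $\gamma_E$. We check in Section 4 that the two are equal.

Brunet and Derrida [BD] had predicted the first two terms of the shift. Cortines, Hartung and Louidor [CHL] proved the leading-order growth of $\mathcal X$ in probability, and Hartung, Louidor and Wu [HLW24] proved it almost surely.

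In [HLW25], Hartung, Louidor and Wu gave a probabilistic proof of 1-stable fluctuations for the mass of half-lines, using spine decompositions and ballot estimates for decorated random walks. Their centering is a truncated expectation, which their estimates evaluate only to leading order. To my knowledge, [MRR] contains the only previous proof of the full statements.

### What is new

The contribution is the proof of Theorem 1, which also gives the explicit range $\gamma<2/3$. It has three steps.

1. The absorption term of the weighted equation is a probability density $K(t,x)$. Its spatial mean determines the shift exactly (Section 2).
2. Up to a small error, $K$ is at most an explicit probability density $K_*$ (Section 3).
3. Both densities have mass one, so the upper bound forces their means to agree up to a small error, as in Scheffé's lemma. The mean of $K_*$ is a Gamma integral (Section 4).

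The proof in [MRR] uses self-similar variables, an approximate solution of an adjoint problem, matching of inner and outer regions along a moving boundary, and time-dependent sub- and supersolutions. None of these is needed here. In particular, we prove no pointwise lower bound on the solution.

Several ideas are borrowed. Identity (11) below is the "magical relation" of Berestycki, Brunet and Derrida [BBD], who expanded it to study large-time corrections; see also Brunet [Bru]. Comparison with a Dirichlet heat equation is standard [HNRR, NRR]. The picture of a slowly shifting wave appears in [MRR], and Section 5 follows their route from Theorem 1 to Theorem 2. All of these steps are proved below.

### Results used without proof

Theorem 1 uses the comparison principle, the defining facts (1) and (2), and the classical bound
$$u(t,m(t)+y)\le C_g(1+y)e^{-y},\qquad t\ge2,\ y\ge0.\tag{6}$$
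For $g=\mathbf 1_{(-\infty,0]}$ this is the tail bound for the maximum of branching Brownian motion ([Bra], [ABK12, Corollary 10]; in this form, [Ch, Corollary 3.2]). The general case follows by comparison. We use (2) and (6) only for fixed $g$, with no rate of convergence and no uniformity in $g$.

Theorem 2 also uses (4), (5), and McKean's formula [McK],
$$u(t,x)=1-\mathbb E\prod_k\big(1-g(x-x_k(t))\big).$$

## 2. The shift is a mean displacement

Let $G_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$. For admissible $g$, the function $v(t,x)=e^xu(t,x+2t)$ solves
$$v_t=v_{xx}-K,\qquad K:=e^{-x}v^2,\qquad v(0,x)=v_0(x):=e^xg(x).\tag{7}$$
With $M=\max(1,\sup v_0)$, the bound $u\le1$ and the maximum principle give
$$0\le v\le\min(e^x,M),\qquad K\le v,\qquad K\le M^2e^{-|x|}.\tag{8}$$

By (1), $W(x)=e^xU(x)$ satisfies $W''=\kappa$, where $\kappa(x):=e^xU(x)^2$. Thus $W$ is convex, tends to $0$ at $-\infty$, and has the asymptote $x+k_0$ at $+\infty$. So $W'$ increases from $0$ to $1$, and $\kappa$ is a probability density. It has exponential tails by (1). If $\xi$ has density $\kappa$, then $W(x)=\mathbb E(x-\xi)_+$. Therefore
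$$\mathbb E\xi=-k_0,\qquad W(x)\ge x+k_0 .\tag{9}$$

**Lemma 3.** *Suppose that $\int v_0=1$. Then $K$ is a probability density on $(0,\infty)\times\mathbb R$. If $X_0$ has density $v_0$ and $(T,X)$ has density $K$, then*
$$\sqrt{4\pi}\,e^{-\hat s[g]}=\mathbb EX_0-\mathbb EX.\tag{10}$$

One may think of a Brownian particle that starts at $X_0$, is killed at rate $e^{-x}v$, and dies at time $T$ and position $X$. The proof uses only the densities.

*Proof.* Duhamel's formula reads $v(t)+\int_0^tG_{t-r}*K(r)\,dr=G_t*v_0$. For $0<\lambda<1$, multiply it by $e^{-\lambda x-\lambda^2t}$ and integrate in $x$. By (8), the term containing $v(t)$ tends to $0$ as $t\to\infty$. Hence
$$\int_0^\infty\!\!\int e^{-\lambda x-\lambda^2t}K(t,x)\,dx\,dt=\mathbb Ee^{-\lambda X_0}.\tag{11}$$

For $t\ge2$ and $y=x+\frac32\log t$, the bounds (6) and $u\le 1$ give
$$K(t,x)=t^{-3/2}e^yu(t,m(t)+y)^2\le C_g\,t^{-3/2}e^{-|y|/2}.$$
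Together with (8) for $t\le2$, this has two consequences. First, $\iint e^{|x|/4}K<\infty$, because $e^{|x|/4}\le t^{3/8}e^{|y|/4}$. Letting $\lambda\downarrow0$ in (11) therefore gives $\iint K=1$. Second, the function $h(t)=t^{3/2}\int K(t,x)\,dx$ is bounded. By (2) and dominated convergence,
$$h(t)\to\int e^yU(y+\hat s[g])^2dy=e^{-\hat s[g]}\qquad(t\to\infty).$$

Now rewrite (11) as
$$\mathbb E\,\frac{1-e^{-\lambda X_0}}\lambda-\mathbb E\Big[e^{-\lambda^2T}\,\frac{1-e^{-\lambda X}}\lambda\Big]
=\mathbb E\,\frac{1-e^{-\lambda^2T}}\lambda
=\int_0^\infty\frac{1-e^{-r}}{r^{3/2}}\,h(r/\lambda^2)\,dr .$$
Let $\lambda\downarrow0$, using dominated convergence on both sides. Since $\int_0^\infty(1-e^{-r})r^{-3/2}dr=\sqrt{4\pi}$, we obtain (10). ∎

## 3. One upper bound

Fix $\phi$ as in Theorem 1. From now on $\varepsilon$ is small, and constants $C$ may depend on $\phi$ but not on $\varepsilon$, $t$ or $x$. We translate the initial condition so that $v_0$ has mass one:
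$$\ell=\Lambda-\log(\sqrt{4\pi}\,\bar c),\qquad g(x)=\varepsilon\phi(x-\ell).$$
Then $v_0(x)=q(x-\ell)$, where $q(y)=e^y\phi(y)/(\sqrt{4\pi}\,\bar c)$. This is a fixed probability density, with mean $\bar c_1/\bar c$ and $q(y)\le Ce^{-|y|}$. In particular, $M$ in (8) does not depend on $\varepsilon$.

We have $\hat s[\varepsilon\phi]=\hat s[g]+\ell$ and $e^{-\ell}=\sqrt{4\pi}\,\varepsilon\bar c$. So Lemma 3 gives the exact formula
$$e^{-\hat s[\varepsilon\phi]}=\varepsilon\bar c\,\Big(\ell+\frac{\bar c_1}{\bar c}-\mathbb EX\Big).\tag{12}$$

To compute $\mathbb EX$, we compare $K$ with the probability density
$$K_*(t,x)=f(t)\,\kappa\big(x-\log f(t)\big),\qquad f(t)=-2G_t'(\ell)=\frac{\ell\,e^{-\ell^2/4t}}{\sqrt{4\pi}\,t^{3/2}} .$$
Here $f$ is the density of the time at which Brownian motion started at $\ell$ first hits $0$.

**Lemma 4.** *For all $t\ge8$ and $x\in\mathbb R$,*
$$K(t,x)\le K_*(t,x)+Ct^{-4/3}\log^2t .$$

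*Proof.* Fix $t\ge8$. The quantities
$$p=f(t),\qquad L=2\log t,\qquad s=t^{2/3}\le t/2$$
stay fixed throughout the proof. For $|x|\ge L$ the claim follows from (8).

The function $W_p(x)=pW(x-\log p)$ is a stationary solution of (7), and $K_*(t,x)=e^{-x}W_p(x)^2$. Since $e^{-x}v\le1$, we have $K-K_*\le2(v-W_p)_+$ at time $t$. So it suffices to bound $(v-W_p)_+$ at time $t$, for $|x|<L$.

Use the coordinate $z=x+L$. Let $D_r$ be the Dirichlet heat semigroup on $z>0$, with kernel
$$d_r(z,y)=G_r(y-z)-G_r(y+z).$$
Both $w=v$ and $w=(v-W_p)_+$ are bounded subsolutions of the heat equation. For the second, note that $(\partial_t-\partial_x^2)(v-W_p)=-e^{-x}(v^2-W_p^2)\le0$ wherever $v>W_p$. By (8), both are at most $e^{-L}=t^{-2}$ on $z=0$ at all times. The maximum principle gives, for both,
$$w(r_0+r)\le t^{-2}+D_r\,w(r_0)\quad\text{on }z>0,\qquad r_0\ge0,\ r>0.\tag{13}$$

*Step 1: from time $0$ to time $t-s$, with $w=v$.* We have $|\partial_y^kG_r|\le C_kr^{-(k+1)/2}$ and $\partial_rG_r=G_r''$. Taylor's formula in $z$, followed by the mean value theorem in time and in $y$, gives
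$$\begin{aligned}
d_{t-s}(z,y)&\le-2z\,G'_{t-s}(y)+Cz^3t^{-2}\\
&\le z\big(p+Cst^{-2}+C|y-\ell|\,t^{-3/2}\big)+Cz^3t^{-2}.
\end{aligned}$$
Integrate over $y>0$ against the law of $X_0+L$. The last expression is non-negative, so its integral may be extended to all $y$. Since $\mathbb E|X_0+L-\ell|\le L+C\le Ct^{1/6}$, (13) gives
$$v(t-s,x)\le t^{-2}+pz+Czt^{-4/3}+Cz^3t^{-2},\qquad z>0.\tag{14}$$

*Step 2: from time $t-s$ to time $t$, with $w=(v-W_p)_+$.* By (9) and $p\le C/t$,
$$W_p(x)\ge pz-p\,(L+\log p-k_0)\ge pz-CL/t .$$
Subtracting this from (14) cancels the main term $pz$:
$$w(t-s)\le C\big(Lt^{-1}+zt^{-4/3}+z^3t^{-2}\big),\qquad z>0.$$
By odd reflection,
$$D_s1\le z/\sqrt{\pi s},\qquad D_sz=z,\qquad D_sz^3=z^3+6sz .$$
So (13) yields
$$w(t)\le t^{-2}+C\big(Lzt^{-4/3}+z^3t^{-2}\big).$$
For $0<z<2L$ this is at most $CL^2t^{-4/3}$. ∎

## 4. Proof of Theorem 1

Let $(T_*,X_*)$ have density $K_*$.

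**The mean of $X_*$.** By the definition of $K_*$, the time $T_*$ has density $f$, and $X_*=\log f(T_*)+\xi$ with $\xi$ of density $\kappa$. The variable $S=\ell^2/(4T_*)$ has the Gamma density $e^{-r}/\sqrt{\pi r}$, and
$$X_*=-2\log\ell-\log\sqrt{4\pi}+\tfrac32\log(4S)-S+\xi .$$
We have $\mathbb ES=\frac12$, $\mathbb E\xi=-k_0$, and $\mathbb E\log(4S)=\log4+\Gamma'(\frac12)/\Gamma(\frac12)=-\gamma_E$. All three variables have moments of every order. Therefore
$$\mathbb EX_*=-2\log\ell-\log\sqrt{4\pi}-m_1,\qquad \|X_*\|_{L^r}\le C_r\log\ell\quad(1<r<\infty).\tag{15}$$

**The excess of $K$ over $K_*$.** We claim that
$$\Delta:=\iint(1+|x|)\,(K-K_*)_+\,dx\,dt=O(\ell^{-\gamma})\qquad\text{for every }\gamma<2/3.\tag{16}$$
Fix $\beta\in(0,1)$ and split the integral at time $\ell^{2\beta}$.

For the early times, put $\lambda=\ell^{-\beta}$. Since $v_0(x)\le Ce^{\lambda(x-\ell)}$,
$$v(t,x)\le G_t*v_0(x)\le Ce^{\lambda(x-\ell)+\lambda^2t}\le Ce^{-\ell^{1-\beta}/2}\qquad(t\le\ell^{2\beta},\ x\le\ell/2).$$
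Use $K\le v$ for $|x|\le\ell/2$, and $K\le Ce^{-|x|}$ elsewhere. This shows that the times $t\le\ell^{2\beta}$ contribute $O(\ell^{-N})$ to $\Delta$, for every $N$.

For $t\ge\ell^{2\beta}$, use Lemma 4 for $|x|\le2\log t$, and $K\le Ce^{-|x|}$ elsewhere. These times contribute at most
$$C\int_{\ell^{2\beta}}^\infty t^{-4/3}\log^4t\,dt=O\big(\ell^{-2\beta/3}\log^4\ell\big).$$
Since $\beta<1$ is arbitrary, (16) follows.

**The deficit.** Both $K$ and $K_*$ have mass one, so
$$\iint(K_*-K)_+=\iint(K-K_*)_+\le\Delta .$$
Also $(K_*-K)_+\le K_*$. Hölder's inequality therefore gives
$$|\mathbb EX-\mathbb EX_*|\le\Delta+\iint|x|\,(K_*-K)_+\le\Delta+\Delta^{1-1/r}\|X_*\|_{L^r}.$$
Taking $r$ large and using (15) and (16), we get $\mathbb EX=\mathbb EX_*+O(\ell^{-\gamma})$ for every $\gamma<2/3$. By (12),
$$e^{-\hat s[\varepsilon\phi]}=\varepsilon\bar c\,\Big(\ell+\log\sqrt{4\pi}+2\log\ell+m_1+\frac{\bar c_1}{\bar c}+O(\ell^{-\gamma})\Big).$$
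Finally, $\ell+\log\sqrt{4\pi}=\Lambda-\log\bar c$ and $\log\ell=\log\Lambda+O(1/\Lambda)$. This proves (3), and taking logarithms gives the second form. ∎

**The constant in [MRR].** Put
$$H(z)=e^{z^2/4}\int_z^\infty e^{-y^2/4}dy=2\int_0^\infty e^{-w^2-wz}dw .$$
In [MRR], $m_1=\frac32g_\infty+k_0+\frac12$, where
$$g_\infty=\int_0^1H(z)\,dz-2\int_1^\infty e^{z^2/4}\int_z^\infty y^{-2}e^{-y^2/4}\,dy\,dz .$$
Integration by parts in $y$ gives $g_\infty=\int_0^1H\,dz+\int_1^\infty(H-2/z)\,dz$. Write $2/z=2\int_0^\infty e^{-wz}dw$ and integrate in $z$ first:
$$g_\infty=2\int_0^\infty\frac{e^{-w^2}-e^{-w}}w\,dw=2\int_0^\infty\big(2we^{-w^2}-e^{-w}\big)\log w\,dw=\gamma_E .$$
So the two definitions of $m_1$ agree.

## 5. Proof of Theorem 2

For non-zero $\psi\in\mathcal C_{bc}^+$, put $B(\psi)=\exp(-\hat s[1-e^{-\psi}])$. By (2), $B(\psi(\cdot-a))=e^aB(\psi)$.

**The Laplace functional.** We first derive the known formula
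$$\mathbb E\big[e^{-\mathcal X(\psi)}\mid Z\big]=e^{-ZB(\psi)}.\tag{17}$$
Let $u$ start from $g=1-e^{-\psi}$, and let $(\mathcal F_s)$ be the filtration of the branching Brownian motion. The branching property, McKean's formula and (2) give
$$\mathbb E\big[e^{-\mathcal X_t(\psi)}\mid\mathcal F_s\big]=\prod_k\big[1-u(t-s,m(t)-x_k(s))\big]\xrightarrow[t\to\infty]{}\prod_k\big[1-U(y_k(s)+\hat s[g])\big].$$
By (1) and (4), the last product tends a.s. to $e^{-ZB(\psi)}$ as $s\to\infty$. For bounded continuous $F$, multiply by $F(Z_s)$ and take expectations. Since $\mathbb E|F(Z_t)-F(Z_s)|\to0$ as $s,t\to\infty$, we get
$$\mathbb E\big[F(Z_t)e^{-\mathcal X_t(\psi)}\big]\to\mathbb E\big[F(Z)e^{-ZB(\psi)}\big].$$
With (5), this proves (17) for compactly supported $\psi$.

For general $\psi$, take compactly supported $\psi_j\uparrow\psi$ with $\psi_j=\psi$ on $[-j,\infty)$, and put $g_j=1-e^{-\psi_j}$. Then $g_j\le g\le g_j+\mathbf 1_{(-\infty,-j]}$. A sum of two non-negative solutions is a supersolution, so (2) gives
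$$U(\hat s[g_j])\le U(\hat s[g])\le U(\hat s[g_j])+U\big(j+\hat s[\mathbf 1_{(-\infty,0]}]\big).$$
Hence $B(\psi_j)\to B(\psi)$, and (17) follows by monotone convergence.

**Small test functions.** Let $\phi\in\mathcal C_{bc}^+$ be non-zero. We have
$$\varepsilon(1-\varepsilon\|\phi\|_\infty)\,\phi\le1-e^{-\varepsilon\phi}\le\varepsilon\phi .$$
Take $\varepsilon=e^{-n}$ and apply Theorem 1 to both bounds. By comparison,
$$e^nB(e^{-n}\phi)=(n+2\log n)\mu(\phi)+m_1\mu(\phi)+\nu(\phi)-\mu(\phi)\log\mu(\phi)+o(1).\tag{18}$$
In particular $B(e^{-n}\phi)\to0$. By (17), $\mathcal X$ is therefore a.s. finite on left half-lines.

**Reduction of (ii) to (i).** Apply (17) to $\psi(\cdot+a)$, where $a$ is a function of $Z$ taking countably many values, and let $a\to\log Z$. This gives $\mathbb E[e^{-\mathcal X^*(\psi)}\mid Z]=e^{-B(\psi)}$, so $\mathcal X^*$ is independent of $Z$. The conditional law $\mathbb P_z$ of $\mathcal X$ given $Z=z$ is therefore the law of $\mathcal X^*$ translated by $-\log z$. It satisfies $\mathbb E_ze^{-\mathcal X(\psi)}=e^{-zB(\psi)}$ for every $z>0$. We prove $V_n\Rightarrow\mathbb L_z$ under every $\mathbb P_z$. Part (ii) is then the case $z=1$.

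**Convergence.** By (18),
$$\begin{aligned}
\mathbb E_ze^{-V_n(\phi)}&=\exp\big(z(n+2\log n)\mu(\phi)-ze^nB(e^{-n}\phi)\big)\\
&\to\exp\big(z\mu(\phi)\log\mu(\phi)-zm_1\mu(\phi)-z\nu(\phi)\big)=\mathbb Ee^{-\mathbb L_z(\phi)}.
\end{aligned}$$
Take $\phi=\sum_{i\le d}\lambda_i\phi_i$ with $\phi_i\in\mathcal C_{bc}^+$ and $\lambda_i>0$. Then the Laplace transform of $(V_n(\phi_i))_{i\le d}$ converges on $(0,\infty)^d$ to that of $(\mathbb L_z(\phi_i))_{i\le d}$.

This implies convergence in law of these vectors. Indeed, after tilting by $e^{-x_1-\dots-x_d}$, the moment generating functions converge near the origin, so the tilted laws converge weakly. The original laws then converge vaguely to a probability law, and hence weakly. Taking differences extends this to all $\phi_i\in\mathcal C_{bc}$.

Finally, let $O\subset\mathcal M_v$ be open and let $\delta>0$. The law of $\mathbb L_z$ is carried by the line $z\nu+\mathbb R\mu$. By inner regularity on that line, $O$ contains a finite union $O'$ of basic open sets with $\mathbb P(\mathbb L_z\in O')\ge\mathbb P(\mathbb L_z\in O)-\delta$. The set $O'$ involves only finitely many test functions, so
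$$\liminf_n\mathbb P_z(V_n\in O)\ge\mathbb P(\mathbb L_z\in O')\ge\mathbb P(\mathbb L_z\in O)-\delta .$$
Letting $\delta\downarrow0$ gives the portmanteau criterion for $V_n\Rightarrow\mathbb L_z$ in $\mathcal M_v$. ∎

Dividing $V_n$ by $n$ also gives the law of large numbers of [MRR]: $n^{-1}e^{-n}\mathcal X(\phi(\cdot-n))\to Z\mu(\phi)$ in probability.

## References

[ABBS] E. Aïdékon, J. Berestycki, É. Brunet, Z. Shi, Branching Brownian motion seen from its tip, *Probab. Theory Related Fields* 157 (2013), 405–451.

[ABK12] L.-P. Arguin, A. Bovier, N. Kistler, Poissonian statistics in the extremal process of branching Brownian motion, *Ann. Appl. Probab.* 22 (2012), 1693–1711.

[ABK13] L.-P. Arguin, A. Bovier, N. Kistler, The extremal process of branching Brownian motion, *Probab. Theory Related Fields* 157 (2013), 535–574.

[BBD] J. Berestycki, É. Brunet, B. Derrida, A new approach to computing the asymptotics of the position of Fisher-KPP fronts, *EPL* 122 (2018), 10001; arXiv:1802.03262.

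[BD] É. Brunet, B. Derrida, A branching random walk seen from the tip, *J. Stat. Phys.* 143 (2011), 420–446.

[Bra] M. Bramson, Convergence of solutions of the Kolmogorov equation to travelling waves, *Mem. Amer. Math. Soc.* 44 (1983), no. 285.

[Bru] É. Brunet, Ahead of the Fisher–KPP front, *Nonlinearity* 36 (2023), 5541–5567.

[Ch] L. Chataignier, Upper moderate deviation probabilities for the maximum of branching Brownian motion, arXiv:2505.11363.

[CHL] A. Cortines, L. Hartung, O. Louidor, The structure of extreme level sets in branching Brownian motion, *Ann. Probab.* 47 (2019), 2257–2302.

[HLW24] L. Hartung, O. Louidor, T. Wu, On the growth of the extremal and cluster level sets in branching Brownian motion, arXiv:2405.17634.

[HLW25] L. Hartung, O. Louidor, T. Wu, A probabilistic proof for stable fluctuations in the extremal process of branching Brownian motion, arXiv:2504.21455.

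[HNRR] F. Hamel, J. Nolen, J.-M. Roquejoffre, L. Ryzhik, A short proof of the logarithmic Bramson correction in Fisher-KPP equations, *Netw. Heterog. Media* 8 (2013), 275–289.

[LS] S. Lalley, T. Sellke, A conditional limit theorem for the frontier of a branching Brownian motion, *Ann. Probab.* 15 (1987), 1052–1061.

[McK] H. P. McKean, Application of Brownian motion to the equation of Kolmogorov–Petrovskii–Piskunov, *Comm. Pure Appl. Math.* 28 (1975), 323–331.

[MRR] L. Mytnik, J.-M. Roquejoffre, L. Ryzhik, Fisher-KPP equation with small data and the extremal process of branching Brownian motion, *Adv. Math.* 396 (2022), 108106; arXiv:2009.02042.

[NRR] J. Nolen, J.-M. Roquejoffre, L. Ryzhik, Convergence to a single wave in the Fisher-KPP equation, *Chin. Ann. Math. Ser. B* 38 (2017), 629–646.
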